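\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand\m{\mathfrak m}
\newcommand\pr{\mathfrak p}
\newcommand\Z{\mathbb Z}
\newcommand\Fp{\mathbb F_p}
\newcommand\PP{\mathbb P}
\newcommand\OO{\mathcal O}
\newcommand\II{\mathcal I}
\newcommand\F{\mathbf F}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Dist{Dist}
\DeclareMathOperator\srk{srk}
\DeclareMathOperator\hgt{ht}
\DeclareMathOperator\dist{dist}

\title[Small MCMs from the spectrum of a derivation]{Small maximal Cohen-Macaulay modules from the spectrum of a derivation}
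\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a $d$-dimensional complete local domain of characteristic $p$ has a small MCM if it carries an integrable derivation whose eigenvalues span an $\Fp$-space of dimension at least $d-2$. In dimension three, integrability up to an explicit finite order is enough. We also obtain small MCMs on affine varieties of any dimension with a reductive group action of complexity at most two, when $p$ is large compared with the root system. Finally, we construct normal domains all of whose Frobenius transforms are indecomposable. They refute a conjecture of Schoutens, and show that our criterion is essentially optimal for summands of Frobenius transforms.
\end{abstract}
\maketitle

\section{Introduction}
Hochster asked whether every complete local domain has a \emph{small MCM}, that is, a finitely generated module whose depth is the dimension of the ring (see \cite{Ho}). Recent preprints give a negative answer in equal characteristic zero (\cite{An,Ch,OAI}, surveyed in \cite{AnS}) and in mixed characteristic (\cite{AC}). In characteristic $p>0$ the question is open from dimension three on.

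Most positive results in characteristic $p$ are obtained by splitting a Frobenius transform $\F^e_*R$. This is how Hartshorne, Peskine--Szpiro and Hochster treated three-dimensional graded rings (see \cite{Ho}), and Schoutens three-dimensional F-split rings (\cite{SchF}). Hochster and Yao \cite{HY} extended the method to multigraded rings. Shimomoto and Tavanfar \cite{ST} applied it to cones over varieties carrying a Cohen-Macaulay sheaf.\footnote{For criteria of another kind, in terms of deficiency modules, see \cite{ST,Xie}.} Our starting point is \cite[Theorem 3.4]{Sch}: a three-dimensional complete local domain has a small MCM if it admits a non-zero derivation $D$ which is integrable and \emph{F-invariant}, meaning $D^p=D$.

Let $(R,\m)$ be a $d$-dimensional complete local domain of characteristic $p$. Residue fields and ground fields will always be algebraically closed. The eigenvalues of an arbitrary derivation $D$ on $R/\m^{[p]}$ form an $\Fp$-vector space, whose dimension we call the \emph{spectral rank} of $D$. A non-zero F-invariant derivation has spectral rank one. Our main result, Theorem~\ref{T:main}, produces a small MCM in each of the following cases, none of which requires F-invariance:
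\begin{itemize}
\item $d$ is arbitrary, and some integrable derivation has spectral rank at least $d-2$;
\item $d=3$, and some derivation which is not nilpotent on $R/\m^{[p]}$ is integrable up to order $h$, where $h$ is the length of the second local cohomology of the canonical module;
\item $d=3$, $p>h$, and some derivation, integrable or not, is not nilpotent on $R/\m^{[p]}$.
\end{itemize}
The way we carry a derivation over to the summands of a Frobenius transform is taken from \cite{Sch}. What is new is to split these summands along eigenvalues and to count the pieces. The counterexamples in characteristic zero include completed cones, which have an Euler derivation, so the assumption $p>0$ is essential.

A torus accounts for only a small part of the symmetry of most varieties with a group action. In \S\ref{s:red} we therefore count summands by means of the simple modules of Frobenius kernels. The outcome is Theorem~\ref{T:red}: if a connected reductive group acts on an affine variety, with Borel orbits of codimension at most two, and $p$ exceeds a bound depending only on the root system, then all local rings of the variety have small MCMs. This covers all affine spherical varieties in these characteristics. For tori the result is essentially that of \cite{HY}.

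Schoutens suspected that every non-zero module other than the residue field has a decomposable Frobenius transform, and he observed that this would settle Hochster's question in dimension three (\cite[\S2]{Sch}). In \S\ref{s:ind} we disprove this for every $p$, by normal domains of every dimension $d\geq2$ (Theorem~\ref{T:ind}). The modules of Theorem~\ref{T:main} are summands of Frobenius transforms of the canonical module. For such modules, the examples show that the bound $d-2$ is optimal, and that the order $h$ is optimal up to a constant factor. We do not settle Hochster's question in characteristic $p$; see Remark~\ref{R:open} for what is missing.

\section{A counting criterion and F-components}
Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $q=p^e$. In this section $A$ is a $d$-dimensional domain which is either finitely generated over $k$, or complete local with coefficient field $k$. Modules are finitely generated. The \emph{Frobenius transform} $\F^e_*M$ is the group $M$ on which $a\in A$ acts as $a^q$. So its direct sum decompositions are those of $M$ over the subring $A^q$. An \emph{F-component} of $M$ is a direct summand of some $\F^e_*M$.

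\subsection*{Duality}
Fix a Noether normalization $S\subseteq A$, with $S$ a polynomial or power series ring over $k$, and put
$$
M^*:=\Hom_S(M,S),\qquad E(M):=\bigoplus_{i\geq1}\Ext^i_S(M,S),\qquad K:=A^*.
$$
Thus $K$ is the canonical module. A non-zero $M$ with $E(M)=0$ is projective over $S$, hence maximal Cohen-Macaulay at every prime of $A$; we call it a small MCM in the affine case too. Since $\F^e_*S$ is free over $S$ and $\Hom_S(\F^e_*S,S)\cong\F^e_*S$, duality for a finite flat map gives natural isomorphisms
\begin{equation}\label{eq:dual}
(\F^e_*M)^*\cong\F^e_*(M^*),\qquad E(\F^e_*M)\cong\F^e_*E(M).
\end{equation}
The module $K$ is reflexive over $S$, so it is free at the primes of $S$ of height at most two. Hence
\begin{equation}\label{eq:codim}
\dim E(K)\leq d-3 .
\end{equation}
If $(A,\m)$ is local of dimension three, then local duality gives
$$
\ell(E(K))=\ell(H^2_\m(K))=:h(K).
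$$

\subsection*{Counting summands}
Let $\nu_e(A)$ be the largest number of non-zero terms in a direct sum decomposition of $\F^e_*A$. The following pigeonhole argument goes back to the graded case in \cite{Ho}; see also \cite{HY,ST}.

\begin{proposition}\label{P:count}
Suppose that for some $e$,
$$
\nu_e(A)>\sum_{\pr\in\operatorname{Ass}_SE(K)}\ell\big(H^0_\pr(E(K)_\pr)\big)\,q^{\dim S/\pr}.
$$
Then some F-component of $K$ is a small MCM. In particular, this holds if $\nu_e(A)/q^{d-3}$ is unbounded, and also if $A$ is local of dimension three and $\nu_e(A)>h(K)$ for some $e$.
\end{proposition}
\begin{proof}
Dualizing a decomposition of $\F^e_*A$ and using \eqref{eq:dual}, we write $\F^e_*K$ as a direct sum of $\nu_e(A)$ non-zero $A$-modules $Q_j$. Put $E:=E(K)$, so that $\bigoplus_j E(Q_j)\cong\F^e_*E$.

If $E(Q_j)\neq0$, then it has an associated prime $\pr\subseteq S$. This prime is associated to $\F^e_*E$, hence to $E$, and $Q_j$ contributes at least one to the length of
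$$
H^0_\pr((\F^e_*E)_\pr)=\F^e_*H^0_\pr(E_\pr).
$$
The residue field of $\pr$ has degree $q^{\dim S/\pr}$ over its subfield of $q$-th powers, so this length is the $\pr$-th term of the displayed sum. Therefore $E(Q_j)=0$ for some $j$. The last assertions follow from \eqref{eq:codim}.
\end{proof}

\section{The spectrum of a derivation}\label{s:spec}
Let $(R,\m)$ be a complete local domain with coefficient field $k$, and let $D$ be a $k$-derivation of $R$. Being $R^p$-linear, $D$ acts on the finite-dimensional vector space $R/\m^{[p]}$. Let $\Sigma(D)\subseteq k$ be its set of eigenvalues there. An additive map $f\colon M\to M$ on an $R$-module is \emph{$D$-skew} if
$$
f(ax)=af(x)+D(a)x\qquad\text{for all $a\in R$ and $x\in M$.}
$$
Such a map is $R^p$-linear, and in particular $k$-linear.

\begin{proposition}\label{P:split}
The set $\Sigma(D)$ is a finite $\Fp$-subspace of $k$. If a non-zero torsion-free module $M$ has a $D$-skew endomorphism, then $\F_*M$ is a direct sum of at least $|\Sigma(D)|$ non-zero modules.
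\end{proposition}
\begin{proof}
Let $f$ be $D$-skew on $M$, and put $\mathfrak a:=\m^{[p]}$. This ideal is generated by elements of $R^p$. Hence $f$ acts on each $M/\mathfrak a^nM$, and $\mathfrak a^nM/\mathfrak a^{n+1}M$ is an $f$-equivariant quotient of a sum of copies of $M/\mathfrak aM$. So $f$ has the same eigenvalues on all $M/\mathfrak a^nM$ with $n\geq1$. Taking the inverse limit of the generalized eigenspaces, we get a decomposition into $R^p$-submodules
$$
M=\bigoplus_{c\in k}M_c,\qquad M_c=\{x\in M: (f-c)^nx\to0\text{ as }n\to\infty\},
$$
with $M_c\neq0$ exactly when $c$ is an eigenvalue on $M/\mathfrak aM$. In particular, taking $M=R$ and $f=D$, we have $R=\bigoplus_{b\in\Sigma(D)}R_b$ with all $R_b\neq0$.

For $b,c\in k$ we have $(f-b-c)(ax)=((D-b)a)x+a(f-c)x$. Iterating this $p^n$ times gives
$$
(f-b-c)^{p^n}(ax)=\big((D-b)^{p^n}a\big)x+a(f-c)^{p^n}x ,
$$
so that $R_bM_c\subseteq M_{b+c}$. Since $R$ is a domain, the non-empty finite set $\Sigma(D)$ is closed under addition, hence is an $\Fp$-subspace. If $M$ is torsion-free and $M_c\neq0$, then $M_{b+c}\neq0$ for every $b\in\Sigma(D)$.
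\end{proof}

We define the \emph{spectral rank} by $\srk(D):=\dim_{\Fp}\Sigma(D)$. It is positive if and only if $D$ is not nilpotent on $R/\m^{[p]}$. The proof shows that every eigenvalue of $D$ on $R$ itself lies in $\Sigma(D)$. If $D^p=D\neq0$, then $D$ is diagonalizable on $R$ with eigenvalues in $\Fp$, not all zero, so that $\Sigma(D)=\Fp$. If $D(\m)\subseteq\m$, then filtering by the powers of $\m$ shows that $\Sigma(D)$ is the $\Fp$-span of the eigenvalues of $D$ on $\m/\m^2$.

\subsection*{Hasse-Schmidt derivations of finite length}
We call $D$ \emph{$n$-integrable} if there is a $k$-algebra homomorphism
$$
\Phi=\sum_{i=0}^nH_it^i\colon R\to R[t]/(t^{n+1})
$$
with $H_0=1$ and $H_1=D$. Every derivation is $1$-integrable. We call $D$ \emph{integrable} if there is such a homomorphism to $R[[t]]$.

\begin{proposition}\label{P:growth}
If $e\geq1$ and $D$ is $p^{e-1}$-integrable, then $\nu_e(R)\geq q^{\srk(D)}$.
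\end{proposition}
\begin{proof}
Let $0\leq i<e$. Comparing the coefficients of $t^{p^i}$ in $\Phi(a^{p^i}b)=\Phi(a)^{p^i}\Phi(b)$, we get
$$
H_{p^i}(a^{p^i}b)=a^{p^i}H_{p^i}(b)+D(a)^{p^i}b .
$$
This says that $H_{p^i}$ is $D$-skew on $\F^i_*R$, as in \cite[Proposition 3.3]{Sch}. Composing with the inclusion of a direct summand $Q$ of $\F^i_*R$ and the projection onto it, we get a $D$-skew endomorphism of $Q$. If $Q\neq0$, then Proposition~\ref{P:split} splits $\F_*Q$ into at least $p^{\srk(D)}$ non-zero summands. Hence $\nu_{i+1}(R)\geq p^{\srk(D)}\nu_i(R)$, and we conclude by induction.
\end{proof}

\begin{theorem}\label{T:main}
Let $R$ be a $d$-dimensional complete local domain of characteristic $p$ with algebraically closed residue field, $K$ its canonical module, and $D$ a derivation of $R$. Some F-component of $K$ is a small MCM in each of the following cases:
\begin{enumerate}
\item\label{i:all} $D$ is integrable and $\srk(D)\geq d-2$, or, more generally, $\srk(D)>\dim E(K)$;
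\item\label{i:fin} $d=3$, $\srk(D)\geq1$, and $D$ is $h(K)$-integrable;
\item\label{i:none} $d=3$ and $p^{\srk(D)}>h(K)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume $E(K)\neq0$, since otherwise $K$ is a small MCM. In each case we verify the inequality of Proposition~\ref{P:count} by means of Proposition~\ref{P:growth}.

In case \eqref{i:all}, we have $\nu_e(R)\geq q^{\srk(D)}$ for all $e$, whereas the right hand side of that inequality is $O(q^{\dim E(K)})$. By \eqref{eq:codim}, $\srk(D)\geq d-2$ implies $\srk(D)>\dim E(K)$. In case \eqref{i:fin}, choose $e$ with $p^{e-1}\leq h(K)<p^e$; then $\nu_e(R)\geq p^e>h(K)$. In case \eqref{i:none}, take $e=1$.
\end{proof}

\subsection*{Examples: equations with few terms}
For $f\in k[[x_1,\dots,x_n]]$, let $\Lambda(f)\subseteq\Z^n$ be the subgroup generated by the differences of the exponents occurring in $f$.

\begin{corollary}\label{C:few}
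Let $\pr$ be a minimal prime of $(f_1,\dots,f_m)\subseteq k[[x_1,\dots,x_n]]$ containing none of the variables. If $\Lambda(f_1)+\dots+\Lambda(f_m)$ has rank at most $\hgt\pr+2$, then $R:=k[[x]]/\pr$ has a small MCM.
\end{corollary}
\begin{proof}
Let $\lambda_1,\dots,\lambda_r$ be a basis of the group of linear forms $\Z^n\to\Z$ vanishing on all $\Lambda(f_l)$. Then $r\geq\dim R-2$. This group is a direct summand of $\Hom(\Z^n,\Z)$, so $(\lambda_i)_i\colon\Z^n\to\Z^r$ is surjective. Choose $c_1,\dots,c_r\in k$ linearly independent over $\Fp$, and let $\mathbf e_j$ be the standard basis of $\Z^n$. The substitution
$$
x_j\mapsto x_j\prod_{i=1}^r(1+c_it)^{\lambda_i(\mathbf e_j)}
$$
multiplies each $f_l$ by a unit of $k[[t]]$. It therefore defines a Hasse-Schmidt derivation modulo $(f_1,\dots,f_m)$. Hasse-Schmidt derivations preserve associated primes (\cite[Corollary 3.2]{Sch}), so we get an integrable derivation $D$ on $R$. Each $x_j$ is a non-zero eigenvector of $D$, with eigenvalue $\sum_ic_i\lambda_i(\mathbf e_j)$. These eigenvalues span $\bigoplus_i\Fp c_i$. Hence $\srk(D)\geq r$, and Theorem~\ref{T:main} applies.
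\end{proof}

For instance, the binomials generating a toric ideal give a lattice whose rank is the height of that ideal. We may add one quadrinomial which raises the height by one, or two trinomials which raise it by two. Every component not lying in a coordinate hyperplane then has a small MCM, whatever its dimension. In \cite[\S4]{Sch} this is shown for three-dimensional components.

\section{Application: group actions of complexity two}\label{s:red}
Let $G$ be a connected reductive group over $k$, with Borel subgroup $B$, acting on an irreducible affine variety $X=\Spec A$ of dimension $d$. The \emph{complexity} $c$ of the action is the codimension of a general $B$-orbit. By Rosenlicht's theorem, it equals the transcendence degree of $k(X)^B$. Normal varieties of complexity zero are called \emph{spherical}; see \cite{Tim} for background.

\begin{theorem}\label{T:red}
For each root system there is a number $p_0$ with the following property. If $G$ has this root system and $p\geq p_0$, then for every irreducible affine $G$-variety $X=\Spec A$ there is a constant $\kappa>0$ such that
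$$
\nu_e(A)\geq\kappa\, q^{d-c-1/2}\qquad\text{for all $e$.}
$$
If $c\leq2$, then some F-component of the canonical module of $A$ is a small MCM. In particular, all local rings of $X$ and their completions then have small MCMs. For a torus there is no restriction on $p$.
\end{theorem}

The proof occupies the rest of this section. Frobenius kernels have been used before to decompose Frobenius transforms, for instance in \cite{RSV}. Here we need only a lower bound for the number of summands.

After passing to a finite cover, we may assume $G=G'\times T_0$, with $G'$ semisimple and simply connected and $T_0$ a torus. Write $B=TU$, with $T$ a maximal torus and $U$ the unipotent radical, whose roots are the positive roots $\Phi^+$. Let $W$ be the Weyl group and $\rho$ the half sum of the positive roots.

The weights of the $B$-eigenvectors in $A$ form a monoid $\Lambda^+$ of dominant weights. Let $\Lambda$ be the subgroup of the character group $\mathsf X(T)$ that it generates, and let $r$ be its rank. Let $I$ be the set of simple roots $\alpha$ with $\langle\Lambda,\alpha^\vee\rangle=0$. Let $P\supseteq B$ be the corresponding parabolic subgroup, with unipotent radical $U_P$ and Weyl group $W_I$, and put $N:=\dim U_P$. The following inequality is standard, and we include the short proof.

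\begin{lemma}\label{L:dim}
We have $d\leq c+r+N$.
\end{lemma}
\begin{proof}
Let $M'$ be the derived group of the standard Levi subgroup of $P$. We claim that it acts trivially on $A^{U_P}$. If not, then some finite-dimensional submodule $V\subseteq A^{U_P}$ for the Levi subgroup has a weight $\mu$ not orthogonal to $I$. Using $W_I$, we may take $\mu$ dominant with respect to $I$. Let $\mu'$ be a maximal weight of $V$ in $\mu+\mathbb NI$. Its weight vectors are fixed by $U$, so $\mu'\in\Lambda^+$. But $\mu'$ pairs positively with the sum of the positive coroots of $M'$, contradicting the definition of $I$.

It follows that $A^{U_P}=A^U$. As $U_P$ is unipotent, $k(X)^{U_P}$ is the fraction field of this ring, and its transcendence degree is at least $d-N$. On the other hand, $A^U$ is a $\Lambda$-graded domain whose homogeneous fractions of degree zero lie in $k(X)^B$. So its transcendence degree is at most $c+r$.
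\end{proof}

\subsection*{Frobenius kernels}
Let $G_e$ be the $e$-th Frobenius kernel of $G$. Its modules are the modules over the finite-dimensional algebra $\Dist(G_e)$. We use the following facts from \cite[II.3 and II.9]{Jan}.
\begin{enumerate}
\renewcommand\theenumi{\alph{enumi}}
\item\label{f:simple} The simple $G_e$-modules $L_e(\lambda)$ are parametrized by $\lambda\in\mathsf X(T)/q\mathsf X(T)$. A $G_e$-module generated by a $B_e$-eigenvector of weight $\lambda$ has $L_e(\lambda)$ as a quotient.
\item\label{f:stein} (Steinberg) Write the restriction of $\lambda$ to $G'$ modulo $q$ as $\sum_{i<e}p^i\lambda_i$. Here the \emph{digits} $\lambda_i$ are restricted weights, that is, their coordinates in the basis of fundamental weights lie in $[0,p)$. Then $\dim L_e(\lambda)=\prod_i\dim L(\lambda_i)$, where $L(\mu)$ is the simple $G'$-module of highest weight $\mu$.
\item\label{f:link} (Linkage, \cite[II.9.15]{Jan}) For $G=G'$ and $\mu$ restricted, the $G_1T$-module $\Dist(G_1)\otimes_{\Dist(B_1)}k_\mu$ has simple head $L(\mu)$. The highest weights of its composition factors have the form $w(\mu+\rho)-\rho+p\eta$, with $w\in W$ and $\eta$ in the root lattice.
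\end{enumerate}

\begin{lemma}\label{L:idem}
Let $\tau$ be the order of the torsion subgroup of $\mathsf X(T)/\Lambda$. Then
$$
\nu_e(A)\geq\frac1\tau\sum_{\lambda\in\Lambda/q\Lambda}\dim L_e(\lambda).
$$
\end{lemma}
\begin{proof}
The group scheme $G_e$ fixes $A^q$, so $\Dist(G_e)$ acts on $A$ by $A^q$-linear maps. Write $1\in\Dist(G_e)$ as a sum of orthogonal primitive idempotents. Each of them is non-zero on exactly one simple module, and a simple module $L$ accounts for $\dim L$ of them. Hence $\nu_e(A)\geq\sum\dim L$, where $L$ runs over the distinct simple subquotients of $A$.

A submonoid of a finite group is a subgroup, so $\Lambda^+$ maps onto $\Lambda/q\Lambda$. By \eqref{f:simple}, every $L_e(\lambda)$ with $\lambda\in\Lambda$ is therefore a subquotient of $A$. Finally, the kernel of $\Lambda/q\Lambda\to\mathsf X(T)/q\mathsf X(T)$ is isomorphic to the $q$-torsion of $\mathsf X(T)/\Lambda$, so it has order at most $\tau$.
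\end{proof}

\subsection*{Simple modules of typical highest weight}
Assume that $N>0$. Put $n:=|\Phi^+|$, and let $b$ be the least integer exceeding the heights of all roots and coroots. Some element of $\Lambda^+$ pairs positively with every simple coroot not belonging to $I$, and its stabilizer in $W$ is $W_I$. So for each $w\notin W_I$ we can choose a simple root $\alpha_w$ such that the linear form
$$
\ell_w(\lambda):=\langle\lambda-w\lambda,\alpha_w^\vee\rangle
$$
is non-zero on $\Lambda$. This form depends only on the restriction of $\lambda$ to $G'$. In the basis of fundamental weights, the absolute values of its coefficients add up to at most $b$. For a weight $\mu$ of $G'$, put
$$
\delta(\mu):=\min_{w\notin W_I}\dist(\ell_w(\mu),p\Z).
$$

\begin{lemma}\label{L:big}
If $\mu$ is a restricted weight orthogonal to $I$, then $\dim L(\mu)\geq(\delta(\mu)/6nb)^N$.
\end{lemma}
\begin{proof}
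We may assume $G=G'$. We may also assume $\delta:=\delta(\mu)\geq2b$, since otherwise the bound is less than one. The weight $\mu$ extends to a character of $P$. The $G_1T$-module
$$
V:=\Dist(G_1)\otimes_{\Dist(P_1)}k_\mu
$$
has a basis of weight vectors $\prod_\beta f_\beta^{m_\beta}\otimes1$. Here $\beta$ runs over the $N$ roots of $U_P$, the $f_\beta$ are the opposite root vectors, and $0\leq m_\beta<p$. As $V$ is a quotient of the module in \eqref{f:link}, it maps onto $L(\mu)$. Let $J$ be the kernel.

Let $\mu-\gamma$ be the highest weight of a composition factor of $J$. Since $V_\mu$ is one-dimensional, $\gamma$ is a non-empty sum of roots of $U_P$, and so $\gamma\notin\Z I$. By \eqref{f:link},
$$
\gamma-(\rho-w\rho)=(\mu-w\mu)-p\eta
$$
for some $w$ and $\eta$. The pairing of the left hand side with any simple coroot has absolute value at most $3\hgt\gamma+b$. If $w\notin W_I$, then pairing with $\alpha_w^\vee$ gives $\delta\leq3\hgt\gamma+b$. If $w\in W_I$, then $w\mu=\mu$ and $\rho-w\rho\in\Z I$. Hence $\eta\neq0$, and pairing with a suitable simple coroot gives $\delta\leq p\leq3\hgt\gamma+b$. In both cases $\hgt\gamma\geq\delta/6$.

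Consequently, the weight spaces $V_{\mu-\gamma'}$ with $\hgt\gamma'<\delta/6$ embed in $L(\mu)$. They contain all basis vectors for which every $m_\beta$ is less than $\delta/6nb$, and there are at least $(\delta/6nb)^N$ of these.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:red}]
If $N=0$, as happens for a torus, then Lemmas~\ref{L:dim} and~\ref{L:idem} give $\nu_e(A)\geq q^{d-c}/\tau$ for every $p$. So assume $N>0$, and put
$$
\varepsilon:=\frac1{16n|W|},\qquad p_0:=(12nb/\varepsilon)^{4n}.
$$
Choose $a$ such that none of the groups $\ell_w(\Lambda)$ is contained in $p^{a+1}\Z$. Let $\lambda$ be uniformly distributed in $\Lambda/q\Lambda$, and fix $i$ with $a\leq i<e$. The digit $\lambda_i$ is orthogonal to $I$. Moreover,
$$
\ell_w(\lambda)\equiv p^i\ell_w(\lambda_i)+\ell_w\Big(\sum_{j<i}p^j\lambda_j\Big)\pmod{p^{i+1}},
$$
and the last term has absolute value at most $bp^i$. Therefore
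$$
\dist(\ell_w(\lambda_i),p\Z)\geq p\cdot\dist\big(\ell_w(\lambda)/p^{i+1},\Z\big)-b .
$$
Now $\ell_w(\lambda)/p^{i+1}$ is uniformly distributed on a cyclic subgroup of $\mathbb R/\Z$ of order at least $p$. It is within $\varepsilon$ of zero with probability at most $2\varepsilon+1/p\leq3\varepsilon$. Thus, outside an event of probability at most $3\varepsilon|W|\leq1/(4N)$, we have $\delta(\lambda_i)\geq\varepsilon p-b\geq\varepsilon p/2$. In that case Lemma~\ref{L:big} yields
$$
\dim L(\lambda_i)\geq(\varepsilon p/12nb)^N\geq p^{N-1/4}.
$$
So the mean of $\log_p\dim L(\lambda_i)$ is at least $(1-\frac1{4N})(N-\frac14)\geq N-\frac12$.

By \eqref{f:stein} and the inequality of arithmetic and geometric means, the mean of $\dim L_e(\lambda)$ is at least $p^{(e-a)(N-1/2)}$. Lemmas~\ref{L:idem} and~\ref{L:dim} now give
$$
\nu_e(A)\geq\tau^{-1}p^{-aN}q^{r+N-1/2}\geq\tau^{-1}p^{-aN}q^{d-c-1/2}.
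$$
If $c\leq2$, then $\nu_e(A)/q^{d-3}$ is unbounded, and Proposition~\ref{P:count} applies.
\end{proof}

\section{F-indecomposable rings}\label{s:ind}
Following \cite{Sch}, call a module \emph{F-indecomposable} if all its Frobenius transforms are indecomposable. The cone over a projective variety is far from having this property. We show that a first order deformation of the cone can obstruct all of its decompositions at once.

We will use two standard facts about line bundles $L_1,L_2$ on a smooth variety $X$. First, an $\OO_X^q$-linear map $L_1\to L_2$ is a differential operator of finite order, because the ideal of the diagonal in $\OO_X\otimes_{\OO_X^q}\OO_X$ is nilpotent. Second, an operator of exact order $m$ has a non-zero symbol, which is a section of $(S^m\Omega_X)^\vee\otimes L_1^{-1}\otimes L_2$.

\begin{proposition}\label{P:ind}
Let $R$ be a normal complete local domain with coefficient field $k$. Let $Y\to\Spec R$ be a proper birational map from a regular scheme which is an isomorphism over the punctured spectrum. Suppose that the reduced closed fiber $X$ is a smooth connected divisor, with ideal $\II$ and conormal bundle $L=\II/\II^2$, and that
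\begin{enumerate}
\item\label{i:neg} $H^0(X,(S^m\Omega_X)^\vee\otimes L^n)=0$ if $m\geq1$ and $n\leq1$, and also if $m=0$ and $n<0$;
\item\label{i:nonsplit} the surjection $\OO_Y/\II^2\to\OO_X$ has no section as a map of sheaves of $k$-algebras.
\end{enumerate}
Then $R$ is F-indecomposable.
\end{proposition}
\begin{proof}
Suppose $\pi\neq0,1$ is an $R^q$-linear idempotent endomorphism of $R$, where $q\geq p$. By localization it acts on the structure sheaf of $Y\setminus X$, and hence $\OO_Y^q$-linearly on $\bigcup_{j\in\Z}\II^j$. Each $\II^j$ is coherent over $\OO_Y^q$. Locally, $\II^{j+q}$ is obtained from $\II^j$ by multiplying with the $q$-th power of a generator of $\II$. So there is a largest $n\in\Z$ such that $\pi(\II^j)\subseteq\II^{j+n}$ for all $j$.

The induced $\OO_X^q$-linear maps $L^j\to L^{j+n}$ are not all zero, so $n\geq0$ by \eqref{i:neg}. Thus $\pi$ preserves each $\II^j$. By \eqref{i:neg} again, it acts on $L^j$ as an operator of order zero, that is, as a scalar $c_j\in\{0,1\}$. If all $c_j$ were zero, then $\pi=\pi^m$ would map $\OO_Y$ into $\II^m$ for every $m$, forcing $\pi=0$. Likewise, the $c_j$ are not all one. After possibly replacing $\pi$ by $1-\pi$, we find $j$ with $c_j=1$ and $c_{j+1}=0$. Then $\pi$ induces an $\OO_Y^q$-linear section $s$ of the sequence
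$$
0\to L^{j+1}\to\II^j/\II^{j+2}\to L^j\to0 .
$$

Take a finite affine cover of $X$ trivializing $L$. On each member choose, by smoothness, a $k$-algebra section $\sigma_\alpha\colon\OO_X\to\OO_Y/\II^2$. Choose also a section $s_\alpha$ of the above sequence which is linear with respect to $\sigma_\alpha$. For any lift $\tilde a$ of $a\in\OO_X$ we have $\sigma_\alpha(a^q)=\tilde a^q$. Hence $u_\alpha:=s-s_\alpha$ is an $\OO_X^q$-linear map $L^j\to L^{j+1}$, and so is a differential operator. On overlaps, $u_\alpha-u_\beta=s_\beta-s_\alpha$, and
$$
(s_\beta-s_\alpha)(ax)=a\,(s_\beta-s_\alpha)(x)+(\sigma_\beta-\sigma_\alpha)(a)\,x .
$$
So $u_\alpha-u_\beta$ has order at most one, and its symbol of order one is the derivation $\sigma_\beta-\sigma_\alpha\colon\OO_X\to L$.

Let $m$ be the largest order of the $u_\alpha$. If $m\geq2$, then their symbols of order $m$ glue to a non-zero section of $(S^m\Omega_X)^\vee\otimes L$, contradicting \eqref{i:neg}. So the $u_\alpha$ have order at most one. Their symbols of order one are derivations $v_\alpha\colon\OO_X\to L$ with $v_\alpha-v_\beta=\sigma_\beta-\sigma_\alpha$. But then the $k$-algebra sections $\sigma_\alpha+v_\alpha$ glue, contradicting \eqref{i:nonsplit}.
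\end{proof}

\begin{theorem}\label{T:ind}
For every algebraically closed field $k$ of characteristic $p$ and every $d\geq2$, there is an F-indecomposable $d$-dimensional normal complete local domain with residue field $k$ and an isolated singularity. For $d\geq3$ it can be chosen not Cohen-Macaulay.
\end{theorem}
\begin{proof}
Choose $N\geq5$ prime to $p$, and put
$$
f:=x_0^N+x_1^N+x_2^N,\qquad g:=x_0^2x_1^2x_2^{N-3}.
$$
Let $C\subseteq\PP^2$ be the smooth curve $f=0$, and let $Z:=C^{d-2}$. Let $\OO_Z(1)$ be the exterior product of the bundles $\OO_C(1)$, and let $y$ be a non-zero section of it. (For $d=2$, $Z$ is a point and $y=1$.) On $V:=\PP^2\times Z$ take the very ample bundle $H:=\OO(1)\boxtimes\OO_Z(1)$. The scheme $\mathbb V:=\Spec_V\bigoplus_{n\geq0}H^n$ is projective over the cone $A:=\bigoplus_{n\geq0}H^0(V,H^n)$. The map $\mathbb V\to\Spec A$ contracts the zero section $V$ to the vertex, and is an isomorphism elsewhere. The pull-back of $\OO_{\PP^2}(N)$ to $\mathbb V$ has the section
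$$
f+yg\in\bigoplus_{n\geq0}H^0(V,\OO_{\PP^2}(N)\otimes H^n),
$$
with $f$ in degree zero and $yg$ in degree one. Let $Y$ be its zero scheme, after base change to the completion $\hat A$ at the vertex.

The scheme $Y$ meets $V$ transversally in $X:=C\times Z=C^{d-1}$, and all closed points of $Y$ lie on $X$. Hence $Y$ is regular and connected of dimension $d$, and $X$ is a divisor on it with conormal bundle $L=H|_X$. The ring $R:=H^0(Y,\OO_Y)$ is a normal domain, finite over $\hat A$, hence complete local with residue field $k$. Away from the vertex, $Y\to\Spec\hat A$ is a closed immersion. So $Y\to\Spec R$ is an isomorphism over the punctured spectrum, and $R$ is $d$-dimensional with an isolated singularity. We check the two conditions of Proposition~\ref{P:ind}.

The canonical bundle of $C$ is $\OO_C(N-3)$. So $(S^m\Omega_X)^\vee\otimes L^n$ is the direct sum of the exterior products of the bundles $\OO_C(n-m_i(N-3))$, over all $m_1+\dots+m_{d-1}=m$ with $m_i\geq0$. In the range of \eqref{i:neg}, each of these products has a factor of negative degree, and therefore has no sections.

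Suppose next that $\sigma$ is a section as in \eqref{i:nonsplit}. There are two ring maps $\OO_V\to\OO_Y/\II^2$: the one given by the projection $\mathbb V\to V$, and $\sigma$ composed with restriction to $X$. Their difference is a derivation $\OO_V\to L$, that is, a global section of $T_V|_X\otimes L$. It sends $f$ to $-yg$. The tangent directions of $Z$ kill $f$, so by the K\"unneth formula $g$ lies in the image of
$$
df\colon H^0(C,T_{\PP^2}(1)|_C)\to H^0(C,\OO_C(N+1)).
$$
Since $N\neq4$, we have $H^1(\PP^2,T_{\PP^2}(1-N))=0$. So every section on the left extends to $\PP^2$, and has the form $\sum a_i\,\partial/\partial x_i$ with quadrics $a_i$. Hence $g\in(x_0^{N-1},x_1^{N-1},x_2^{N-1})$, which is false. This proves that $R$ is F-indecomposable.

Finally, let $d\geq3$. The pull-back $H^1(Z,\OO_Z)\to H^1(Y,\OO_Y)$ is injective, since it stays so after restriction to $X$. Thus $H^1(Y,\OO_Y)\neq0$. As $H^0(X,L^{-n})=0$ for $n>0$, this group embeds in
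$$
\varinjlim_n H^1(Y,\II^{-n})=H^1(Y\setminus X,\OO_Y)=H^2_\m(R).
$$
So $R$ is not Cohen-Macaulay.
\end{proof}

\subsection*{Optimality of the criterion}
Let $R_0$ be the three-dimensional ring just constructed, $K_0$ its canonical module, and $h_0:=h(K_0)$. Since $R_0$ is normal, $K_0^*\cong R_0$. By \eqref{eq:dual}, the dual of $\F^n_*K_0$ is $\F^n_*R_0$. Hence every $\F^n_*K_0$ is indecomposable and is not an MCM.

\begin{corollary}\label{C:sharp}
For each of the following there is a complete local domain as described, no F-component of whose canonical module $K$ is an MCM:
\begin{enumerate}
\item\label{i:sharp1} any dimension $d\geq3$, with an integrable derivation of spectral rank $d-3$;
\item\label{i:sharp2} dimension three and $h(K)=h_0q$, for any $q=p^e>1$, with a non-zero F-invariant derivation which is $(q-1)$-integrable.
\end{enumerate}
\end{corollary}
\begin{proof}
For \eqref{i:sharp1}, take $R_0[[z_1,\dots,z_{d-3}]]$ and $D=\sum c_iz_i\,\partial/\partial z_i$, with $c_i\in k$ linearly independent over $\Fp$. It is integrated by $z_i\mapsto z_i(1+c_it)$. Here $K=K_0[[z]]$, and $\F^n_*K$ is a direct sum of copies of $(\F^n_*K_0)[[z]]$. The latter is indecomposable by Nakayama's lemma, and is not an MCM. We conclude by the Krull-Schmidt theorem.

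For \eqref{i:sharp2}, choose $u$ in the maximal ideal of $R_0$ which is not a $p$-th power in the fraction field. Then $R:=R_0[z]/(z^q-u)$ is a complete local domain. The $R_0$-algebra map $R\to R[t]/(t^q)$ given by $z\mapsto z(1+t)$ shows that the F-invariant derivation $z\,\partial/\partial z$ is $(q-1)$-integrable. As $R_0$-modules, $K\cong K_0^{\oplus q}$ and $\F^n_*K\cong(\F^n_*K_0)^{\oplus q}$. So $h(K)=h_0q$. By Krull-Schmidt, each non-zero summand of $\F^n_*K$ is, over $R_0$, a sum of copies of $\F^n_*K_0$, hence is not an MCM.
\end{proof}

\begin{remark}\label{R:open}
These examples concern F-components only. We do not claim that they lack small MCMs of another kind. If one asks just for some small MCM, then each of the following improvements of Theorem~\ref{T:main} would answer Hochster's question for every three-dimensional $R$ as in \S\ref{s:spec}.

The first is to lower $d-2$ to $d-3$ in some dimension $d\geq3$. One would apply this to $R[[z_1,\dots,z_{d-3}]]$ and reduce modulo the $z_i$. The second is to omit integrability in dimension three. One would apply this to a finite extension $R[u^{1/p}]$ as in the last proof, which always has a non-zero F-invariant derivation. Similarly, complexity three in Theorem~\ref{T:red} would include all affine threefolds, with trivial action. These statements remain open, and we also do not know whether the bound on $p$ in Theorem~\ref{T:red} is needed.
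\end{remark}

\begin{thebibliography}{99}

\bibitem{An}
C.~Anghel, \emph{Polarized varieties without arithmetically Cohen-Macaulay bundles and section rings without graded maximal Cohen-Macaulay modules in characteristic zero}, arXiv:2609.15589.

\bibitem{AnS}
C.~Anghel, \emph{The recent counterexamples to the Eisenbud-Schreyer-Weyman Ulrich problem (2003) and to Hochster's small Cohen-Macaulay conjecture (1973): a survey, with a generalization to arbitrary dimension}, arXiv:2610.30027.

\bibitem{AC}
C.~Anghel and F.~Chindea, \emph{Geometric obstructions to lim Cohen-Macaulay sequences}, arXiv:2611.41725.

\bibitem{Ch}
L.~Chen, \emph{A local cohomology obstruction to small Cohen-Macaulay modules}, arXiv:2609.24142.

\bibitem{Ho}
M.~Hochster, \emph{Current state of the homological conjectures}, Tech. report, University of Utah, 2004.

\bibitem{HY}
M.~Hochster and Y.~Yao, \emph{Frobenius splitting, strong F-regularity, and small Cohen-Macaulay modules}, Trans. Amer. Math. Soc. \textbf{376} (2023).

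\bibitem{Jan}
J.~C. Jantzen, \emph{Representations of algebraic groups}, second ed., Amer. Math. Soc., Providence, RI, 2003.

\bibitem{OAI}
OpenAI, \emph{A complete local domain without a small Cohen-Macaulay module}, preprint, September 2026, github.com/openai/math.

\bibitem{RSV}
T.~Raedschelders, \v S.~\v Spenko, and M.~Van den Bergh, \emph{The Frobenius morphism in invariant theory II}, arXiv:1901.10956.

\bibitem{SchF}
H.~Schoutens, \emph{Hochster's small MCM conjecture for three-dimensional weakly F-split rings}, Comm. Algebra \textbf{45} (2017), 262--274.

\bibitem{Sch}
H.~Schoutens, \emph{A differential-algebraic criterion for obtaining a small maximal Cohen-Macaulay module}, arXiv:1911.05335.

\bibitem{ST}
K.~Shimomoto and E.~Tavanfar, \emph{Remarks on the small Cohen-Macaulay conjecture and new instances of maximal Cohen-Macaulay modules}, arXiv:2203.10368.

\bibitem{Tim}
D.~A. Timashev, \emph{Homogeneous spaces and equivariant embeddings}, arXiv:math/0602228.

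\bibitem{Xie}
L.~Xie, \emph{On an instance of the small Cohen-Macaulay conjecture II}, arXiv:2608.10962.

\end{thebibliography}
\end{document}
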